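# The Bertini theorem in families over arithmetic fields

Claude

*Autonomous unpublished manuscript*

**Résumé.** Sur un corps de nombres ou de fonctions, on construit une hypersurface qui rencontre chaque courbe irréductible de degré borné en un seul point fermé. Sur un corps fini, presque toute hypersurface de grand degré coupe de façon irréductible toutes les variétés de dimension au moins 2 et de degré borné.

**Abstract.** Over a number field or a function field, we construct one hypersurface that meets every irreducible curve of bounded degree in a single closed point. This is a Hilbert irreducibility theorem for a whole algebraic family, with no exceptional member. Over a finite field, we show that all but an exponentially small proportion of hypersurfaces of large degree cut irreducibly, at the same time, all varieties of dimension at least 2 and bounded degree over the algebraic closure. The degree bounds are polynomial.

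---

Fix integers $N\ge2$ and $\delta\ge1$. A *subvariety* of $\mathbb P^N_K$ is an integral and geometrically reduced closed subscheme. It need not be geometrically irreducible. We write $S_e(K)$ for the forms of degree $e$ in $x_0,\dots,x_N$. A hypersurface $H$ *cuts $X$ well* if $X\cap H$ is irreducible and generically reduced of dimension $\dim X-1$. For a curve, this means that $X\cap H$ is the spectrum of a field.

Benoist [Be, Théorème 0.6] proved that, over an infinite field, one hypersurface cuts well all geometric members of a given family of varieties of dimension $\ge2$. We are concerned with the two hypotheses of this theorem.

For curves, the geometric statement is false. Over a number field, Hilbert's irreducibility theorem replaces it, but treats only finitely many curves at a time.

**Question 0.1.** Over a number field $K$, can one hypersurface cut well all the infinitely many subvarieties of $\mathbb P^N_K$ of dimension $1$ and degree $\le\delta$?

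The second question is the case that [Be] leaves open.

**Question 0.2.** Does the Bertini theorem in families hold over a finite field?

After a reduction in the first part, we answer Question 0.1 in the second. A *function field* is a finitely generated, non-algebraic extension of an arbitrary field.

**Theorem 0.3.** *Let $K$ be a number field or a function field. There is a geometrically integral and geometrically normal hypersurface $H\subset\mathbb P^N_K$, of degree at most $220N^6\delta^8$, that cuts well every subvariety of $\mathbb P^N_K$ of dimension $\ge1$ and degree $\le\delta$.*

For instance, there is a smooth plane curve over $\mathbb Q$ on which every irreducible form in $\mathbb Q[x_0,x_1,x_2]$ of degree $\le\delta$, whatever its height, has simple zeros forming one Galois orbit. The theorem fails over some Hilbertian fields (Proposition 2.1).

The third part answers Question 0.2.

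**Theorem 0.4.** *There is an integer $c_N$, depending only on $N$, with the following property. Let $k=c_N\delta^{2N}$ and $e\ge k^4$, and let $\mathbb F_q$ be any finite field. For all $f\in S_e(\mathbb F_q)$ outside a proportion at most $q^{-e/4k}$, the hypersurface $f=0$*

1. *contains no curve of $\mathbb P^N_{\overline{\mathbb F}_q}$ of degree $\le\delta$;*
2. *cuts well every subvariety of $\mathbb P^N_{\overline{\mathbb F}_q}$ of dimension $\ge2$ and degree $\le\delta$.*

There is no restriction on the fields of definition of these subvarieties, and $\delta$ may grow like a power of $e$. In the fourth part we deduce the following.

**Corollary 0.5.** *Let $V$ be of finite type over $\mathbb F_q$, and let $\mathfrak X\subset\mathbb P^N\times V$ be closed and flat over $V$, with geometrically integral fibres of dimension $n\ge2$. For every large $e$, there is a smooth hypersurface $H$ of degree $e$ over $\mathbb F_q$ such that every $\mathfrak X_v\cap H$ is geometrically irreducible and generically reduced of dimension $n-1$. If no $\mathfrak X_v$ has a closed point of depth $1$, these intersections can all be made geometrically integral.*

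For one fixed variety, density one in Theorem 0.4 is due to Charles and Poonen [CP], following Poonen's theorem on smoothness [Po]. Ghosh and Krishna [GK] treated integrality. Our proof does not use their sieve. It applies the classical trace test of Reiss and Wood [Wo] along a hyperplane defined over a large extension of $\mathbb F_q$.

The proof of Theorem 0.3 uses the Mordell–Lang theorem in the way that Abramovich–Harris [AH] and Debarre–Klassen [DK] did for points of low degree on curves. In characteristic $0$, Lemma 2.3 below also follows from Smith–Vogt [SV, Theorem 2.9]. That method leaves finitely many exceptions, on a curve. The new step removes the exceptions and passes to all dimensions. Huang, Kadets and Martin [HKM] study related questions for the universal hypersurface over its own field of coefficients.

For $N\ge3$ the hypersurface of Theorem 0.3 is singular, and we do not prove that it can be chosen smooth. A proof of Vojta's conjecture has recently been announced (see the account in [SU]). Nothing here depends on it.

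## 1. Reduction to curves and surfaces

**Lemma 1.1.** *Let $K$ be infinite and $n_0\ge1$. If $H$ cuts well all subvarieties of dimension $n_0$ and degree $\le\delta$, it cuts well all those of dimension $\ge n_0$ and degree $\le\delta$.*

**Proof.** Let $X$ have dimension $n_0+j$, and let $L$ be a general linear subspace of codimension $j$ over $K$. By Bertini's theorem [Jo, I.6], $X\cap L$ is geometrically reduced, and $L$ meets each geometric component of $X$ irreducibly. These components are conjugate, so $X\cap L$ is a subvariety.

Thus $X\cap L\cap H$ has dimension $n_0-1$ and a unique generic point $\eta$, at which it is reduced. By dimension, $X\not\subset H$ and every component of $X\cap H$ contains $\eta$. The local ring of $X\cap H$ at $\eta$ has dimension $j$, and the $j$ equations of $L$ generate its maximal ideal. It is regular, hence a domain. ∎

It therefore suffices to treat curves in Theorem 0.3 and surfaces in Theorem 0.4 (2).

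## 2. Number fields and function fields

### 2.1. Necessity of a global hypothesis

A field $K$ is *large* if $K$-points are dense in every smooth connected $K$-variety that has one. Examples are $\mathbb R$, $\mathbb Q_p$ and the Hilbertian field $\mathbb C((x,y))$ [Pp].

**Proposition 2.1.** *If $K$ is perfect and large, no hypersurface cuts well all lines and smooth conics of $\mathbb P^N_K$.*

**Proof.** Suppose that $H$, of degree $h$, does. In a plane, choose two $K$-lines $L_1,L_2$ meeting outside $H$. For conics $X$ of this plane in a neighbourhood $U$ of $L_1\cup L_2$, the scheme $X\cap H$ is étale of degree $2h$. The scheme of pairs $(X,Z)$, with $Z\subset X\cap H$ of degree $h$, is étale over $U$. It has the $K$-point $(L_1\cup L_2,L_1\cap H)$. By largeness it has a $K$-point with $X$ smooth, a contradiction. ∎

### 2.2. A plane curve with finitely many exceptions

Let $K$ be as in Theorem 0.3. Put
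$$a=N^2\delta^2+1,\qquad e=2a+1,\qquad m=\delta e,$$
and choose $d\in\{8m^2+3,\,8m^2+5\}$ invertible in $K$. Since $e\le3N^2\delta^2$, we have $ed\le220N^6\delta^8$.

Choose a discrete valuation $v$ of $K$, with uniformizer $\pi$. If $K$ is a number field, put $\Lambda=0$. If $K$ is a function field over $K_0$, take $v$ trivial on $K_0$ and put
$$\Lambda=\prod_\theta(y_0+\theta y_1+\theta^2y_2),$$
where $\theta$ runs over the roots of a separable polynomial of degree $d$ over $K_0$. Let $C\subset\mathbb P^2_K$ be defined by
$$F=y_0^d+\pi y_1^d+\pi^2y_2^d+\pi^3\Lambda .$$

We use the Mordell–Lang theorem in the following form. Let $J$ be an abelian variety over $K$. In the function field case, assume that no nonzero isogeny factor of $J_{\overline K}$ is defined over $\overline{K_0}$. Then *a closed subset of $J_{\overline K}$ that contains no translate of a nonzero abelian subvariety meets $J(K)$ in a finite set.* For number fields this is Faltings' theorem [Fa]. For function fields it is Hrushovski's theorem [Hr, Theorem 1.1], as $J(K)$ is finitely generated by the Lang–Néron theorem.

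**Lemma 2.2.** *The curve $C$ is smooth, its closed points have degree $\ge d$, and the statement above applies to its Jacobian $J$.*

**Proof.** In the coordinates $\pi^{i/d}y_i$, the form $F$ has integral coefficients and reduces to the Fermat form. So $C$ is smooth.

Let $y$ be a point of $C$ over a finite extension of $K$. Extend $v$, with ramification index $\rho$, and normalize $\min v(y_i)=0$. The least valuation of the terms $\pi^iy_i^d$ is at most $2$, so it must be attained twice. Hence $d$ divides $2\rho$. As $d$ is odd, $\rho\ge d$.

In the function field case, $\pi$ is transcendental over $K_0$, so it has a pole at some discrete valuation $v'$ trivial on $K_0$. At $v'$, the form $\pi^{-3}F$ reduces to $\Lambda$, which defines $d$ lines with no three concurrent. So $J$ has purely toric semistable reduction [BLR, 9.2/8 and 9.4/1]. The same holds for its isogeny factors over finite extensions of $K$. A factor defined over $\overline{K_0}$ would have good reduction, and is therefore zero. ∎

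Let $h$ be the class of a line section of $C$. Every member of $|jh|$ is cut out by a form of degree $j$. Over $\overline K$, let $W_s\subset\operatorname{Pic}^s(C)$ be the closed set of classes $x$ such that $x$ and $mh-x$ are both effective.

**Lemma 2.3.** *No $W_s$ contains a translate of a nonzero abelian subvariety of $J_{\overline K}$.*

**Proof.** Suppose that $W_s$ contains a translate $T$ of $B\neq0$, with $s$ minimal. For $P\in C$, the set of $x\in T$ such that $x-P$ is effective is closed. It is not all of $T$, since otherwise $T-P\subset W_{s-1}$.

Let $x\in T$, represented by an effective divisor $D$. For general $b\in B$, effective representatives of $x+b$ and $x-b$ are therefore disjoint from $D$. Their sum $D'$ is linearly equivalent to $2D$.

Since $2mh-2x$ is effective, there are two forms of degree $2m$ whose divisors differ by $2D-D'$. Dividing by their common factor gives coprime forms of some degree $j\le2m$. Because $D$ and $D'$ are disjoint, the divisors of these forms are $2D+R$ and $D'+R$ with $R$ effective. By Bézout's theorem, $\deg R\le4m^2$.

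So for each $x\in T$, some class $jh-2x$ with $j\le2m$ is effective of degree $\le4m^2$. As $T$ is irreducible, one value of $j$ works for all $x$. We obtain a translate $x'+B$ whose points $x'+b$ are represented by effective divisors $E_b$ of degree $\le4m^2$.

The divisors $E_b+E_{-b}$ are linearly equivalent, infinite in number, and of degree $\le8m^2\le d-2$. But a divisor of degree $\le d-2$ imposes independent conditions on forms of degree $d-3$. By Riemann–Roch it does not move, a contradiction. ∎

**Proposition 2.4.** *For all but finitely many integral curves $Y\subset\mathbb P^2_K$ of degree $\le m$, the scheme $Y\cap C$ is the spectrum of a field.*

**Proof.** Let $Y$ be an exception, with equation $G$. Write $Y\cap C=Z+Z'$, where $Z$ is a closed point and $Z'$ is effective and nonzero. By Lemma 2.2, both have degree $\ge d>m^2$.

The class of $Z$ is a $K$-point of some $W_s$ with $s\le md$. By Lemma 2.3 and the Mordell–Lang theorem, it lies in a fixed finite set.

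This class determines $Z$. Indeed, if $Z_1\ne Z$ were another effective $K$-divisor in it, then $Z_1+Z'$ would be cut out by a form $G_1$ of the same degree as $G$ and not proportional to it. As $G$ is irreducible, $G$ and $G_1$ would be coprime. Both vanish on $Z'$, which contradicts Bézout's theorem.

Finally $Z$ determines $Y$, again by Bézout's theorem. ∎

### 2.3. Maps to the plane

Let $\mathcal A$ be the affine space of triples $A=(A_0,A_1,A_2)$ of forms of degree $e$. Write $\psi_A:\mathbb P^N\dashrightarrow\mathbb P^2$ for the associated map, and $\operatorname{Bs}(A)$ for the common zero locus.

**Lemma 2.5.** *Let $E$ be a nonzero ternary form, of any degree. All $A$ in a dense open subset of $\mathcal A_{\overline K}$ have the following properties, where $X$ runs over the reduced curves of degree $\le\delta$ in $\mathbb P^N_{\overline K}$.*

1. *$E(A)$ does not vanish identically on any $X$.*
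2. *If $X$ avoids $\operatorname{Bs}(A)$, then $\psi_A|_X$ is finite and birational onto its image.*
3. *The hypersurface $F(A)=0$ is normal and integral.*

**Proof.** The curves $X$ are parametrized by an open subset $V$ of a finite union of Hilbert schemes. Locally on $V$ we may assume that they avoid $x_0=x_1=0$. Each then lies in a curve $P_2=\dots=P_N=0$, where $P_i(x_0,x_1,x_i)$ is a form of degree $\delta$, monic in $x_i$. Such a curve contains only finitely many $X$. Hence $\dim V\le(N-1)\delta(\delta+3)/2$.

Put $r=\dim V+1$. Then $2r\le e$, so every subscheme of length $\le2r$ imposes independent conditions on forms of degree $e$.

(1) Consider the tuples $(X,z_1,\dots,z_r,A)$, where the $z_i\in X$ are distinct and $E(A(z_i))=0$. They form a set of dimension $\le\dim V+\dim\mathcal A$. So its fibre over a general $A$ has dimension $<r$. If $E(A)$ vanished on some $X$, this fibre would have dimension $\ge r$.

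(2) Say that $A$ *contracts* a subscheme $\xi$ of length $2$ if the $A_j|_\xi$ span a space of dimension $\le1$. This has codimension $2$ in $\mathcal A$. Consider the tuples $(X,\xi_1,\dots,\xi_r,A)$, where the $\xi_i$ are disjoint contracted subschemes of the smooth locus of $X$. Each $\xi_i$ depends on two parameters, so again the fibre over a general $A$ has dimension $<r$.

Suppose that $X$ avoids $\operatorname{Bs}(A)$ and that its smooth locus contains infinitely many contracted subschemes. Then there is a one-dimensional family of them such that each point of $X$ lies in only finitely many members. If a component of $X$ is mapped to a point, take its tangent vectors. Otherwise $\psi_A|_X$ is finite, and any one-dimensional family will do. Choosing $r$ general members gives a fibre of dimension $\ge r$, which is excluded.

So $\psi_A|_X$ is finite, and almost all its nonempty fibres are single reduced points. This proves (2).

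(3) Fix $z\in\mathbb P^N$. Since $C$ is smooth, the $A$ for which $A(z)\ne0$ and $F(A)=0$ is singular at $z$ have codimension $N+1$. So for general $A$ the singular locus lies in $\operatorname{Bs}(A)$, which is empty or of codimension $3$ in $\mathbb P^N$. The hypersurface is normal by Serre's criterion. It is connected, hence integral. ∎

For $N\ge3$, many geometric curves meet $\operatorname{Bs}(A)$. The next lemma will prevent this for curves defined over $K$. Put $D_n=\sum_{i=0}^N\pi^ix_i^n$.

**Lemma 2.6.** *Suppose that $A\in\mathcal A(K)$ has $v$-integral coefficients and that*
$$A_0\equiv D_e,\qquad A_1\equiv D_aD_{a+1}\pmod{\pi^{2N+1}}.$$
*Then every closed point of $\operatorname{Bs}(A)$ has degree $>\delta e$.*

**Proof.** Let $x$ be a common zero over a finite extension of $K$. Extend $v$, with ramification index $\rho$, and normalize $\min v(x_i)=0$.

If $v(D_n(x))>N$, two nonzero terms of $D_n(x)$ have the same valuation. Then $n$ divides $j\rho$ for some $1\le j\le N$, so $\gcd(n,\rho)\ge n/N$.

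The congruences show that this applies to $n=e$ and to at least one $n\in\{a,a+1\}$. Both $a$ and $a+1$ are prime to $e$. Hence $\rho\ge ea/N^2>\delta e$. ∎

### 2.4. End of the proof

**Proof of Theorem 0.3.** Let $E$ be the product of $y_0$ and the equations of the exceptional curves of Proposition 2.4. The triples of Lemma 2.6 are Zariski dense in $\mathcal A_{\overline K}$, since each coefficient ranges over an infinite set. Choose one that also satisfies Lemma 2.5. Let $H$ be the hypersurface $F(A)=0$, of degree $ed$.

Let $X\subset\mathbb P^N_K$ be a subvariety of dimension $1$ and degree $\le\delta$. By Lemma 2.5 (1), the scheme $X\cap\{A_0=0\}$ is finite, of degree $\le\delta e$. By Lemma 2.6, $X$ avoids $\operatorname{Bs}(A)$. So $\psi_A$ induces a finite birational morphism $X\to Y$ onto an integral plane curve of degree $\le m$.

By Lemma 2.5 (1), $Y$ is not exceptional, so $Y\cap C$ is a single reduced point $z$. The maximal ideal of $\mathcal O_{Y,z}$ is then principal. Hence $Y$ is normal at $z$, and $X\to Y$ is an isomorphism above $z$. Thus
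$$X\cap H=X\times_Y(Y\cap C)\simeq\operatorname{Spec}\kappa(z).$$
Lemma 1.1 completes the proof. ∎

## 3. Finite fields

Keep the notation of Theorem 0.4. Varieties are now over $\Omega=\overline{\mathbb F}_q$. Put
$$s=\lfloor e/3k\rfloor,\qquad Q=q^s .$$
Constants in $O(\cdot)$ depend only on $N$, and $c_N$ is chosen large with respect to them. Call a quantity *negligible* if it is at most $\exp(O(k^2\log e))$. Since $s\ge e/4k$ and $e\ge k^4$, negligible quantities are at most $Q^{1/4}$.

The degree of a locally closed subset of affine space is the sum of the degrees of the components of its closure. We use three standard facts [He], [LR].

- An open subset of the zero set of polynomials of degrees $d_i\ge1$ has degree $\le\prod d_i$.
- If $Z$ is irreducible and $Z'$ is the closure of a linear projection of $Z$, then $\deg Z'\le\deg Z$. If the general fibre consists of $j$ points, then $j\deg Z'\le\deg Z$.
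- A closed set $Z$, over any field of definition, has at most $\deg Z\cdot Q^{\dim Z}$ points with coordinates in $\mathbb F_Q$.

We also use Mumford's observation on cones over general projections [Mu]. If a subvariety has codimension $c$ and degree $\le\delta'$, then $c$ general forms of degree $\delta'$ vanishing on it have independent differentials at any prescribed finite set of smooth points. In particular, the singular locus of a surface $X$ of degree $\le\delta$ lies in the zero set of a Jacobian minor, of degree $\le N\delta$, that is nonzero on $X$.

### 3.1. Choice of a hyperplane

Call $f\in S_e(\mathbb F_q)$ *bad* if it fails Theorem 0.4 (1) or (2), and put $H=\{f=0\}$. By Lemma 1.1, there is then an integral curve $\Gamma\subset H$, of degree $m\le\delta e$, of one of three types. In the last two, $X$ is an integral surface of degree $\le\delta$ not contained in $H$, and $\Gamma$ is a component of $X\cap H$ not contained in $\operatorname{Sing}X$.

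- **(a)** $m\le N\delta^2$.
- **(b)** $\Gamma$ has multiplicity $\ge2$ in $X\cap H$.
- **(c)** $\Gamma$ has multiplicity $1$ in $X\cap H$, and $m\le\frac12e\deg X$.

Type (a) includes the cases where $H$ contains a surface of degree $\le\delta$, or a curve in its singular locus. For each bad $f$, fix one such $\Gamma$, and $X$ where relevant.

For $\ell\in S_1(\mathbb F_Q)$, let $\ell^{(i)}$ be obtained by raising the coefficients to the power $q^i$, and put $u=\ell^{(1)}\cdots\ell^{(s-1)}$. Say that $\ell$ is *adapted* to $f$ if:

1. $\ell=0$ meets $\Gamma$ transversally at $m$ smooth points, which are also smooth on $X$ in type (b), and on $X\cap H$ in type (c);
2. $u$ vanishes at none of these points;
3. in type (c), $\ell=0$ cuts $X$ well.

**Lemma 3.1.** *At least half of the $\ell\in S_1(\mathbb F_Q)$ are adapted to a given bad $f$.*

**Proof.** Let $\operatorname{Ch}(\ell,\ell')$ be the Chow form of $\Gamma$, of bidegree $(m,m)$.

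For (1), restrict $\ell'$ to a fixed general pencil and take the discriminant. This gives a nonzero polynomial in $\ell$, of degree $\le2m^2$, outside whose zero set the intersection is transversal. The further points to avoid lie in the zero set of a Jacobian minor of degree $\le N\delta+e$ that is nonzero on $\Gamma$. So (1) holds outside a hypersurface of negligible degree.

For (3), push the cycle $X\cdot\{\ell=0\}$ forward by a fixed general projection to $\mathbb P^2$. Its equation is a specialization of the Chow form of $X$. It is a ternary form of degree $\deg X$, whose coefficients have degree $\deg X$ in $\ell$. It is irreducible for general $\ell$ by Bertini's theorem, and its irreducibility implies (3). The reducible ternary forms are the images of fewer than $\delta$ bilinear maps in $O(\delta^2)$ variables, so they have degree $\exp(O(\delta^2))$. Hence (3) also holds outside a hypersurface of negligible degree.

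For (2), we need $\operatorname{Ch}(\ell,\ell^{(i)})\ne0$ for $1\le i<s$. Replacing $\ell$ by a conjugate exchanges $i$ and $s-i$, so it suffices to consider $i\le s/2$. This polynomial in $\ell$ has degree $\le m(1+\sqrt Q)$.

It is nonzero. Indeed, let $\varphi$ be the $q$-Frobenius. The polynomial vanishes at $\ell\in S_1(\Omega)$ only if $\ell(z)=\ell(\varphi^{-i}z)=0$ for some $z\in\Gamma$. These are two independent conditions for all but finitely many $z$, so they fail for general $\ell$.

Altogether, the proportion of $\ell$ that are not adapted is at most a negligible multiple of $Q^{-1/2}$. ∎

### 3.2. Conditions on jets

Fix a nonzero $\ell\in S_1(\mathbb F_Q)$, and put $R=\Omega[t]/(t^k)$. A *datum* is a triple $w=(G,\lambda,y)$, where $\lambda$ and $y$ are linear forms. In type (a), $G$ consists of $N-1$ forms of degree $N\delta^2$. In types (b) and (c), it consists of $N-2$ forms of degree $\delta$. The data form an affine space of dimension at most $\nu=O(\delta^{2N})$. We may assume $k\ge2\nu+16$.

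In types (b) and (c), let $D(h)$ be the Jacobian determinant of $(G,\ell,\lambda,h)$. This is a derivation that kills $\ell$ and $\lambda$.

A *jet* for $w$ is a point $\gamma\in R^{N+1}$, with origin $z=\gamma(0)$, such that
$$G(\gamma)=0,\qquad \ell(\gamma)=t,\qquad \lambda(\gamma)=1,\qquad u(z)\neq0 .$$
In type (a) we also require the Jacobian determinant of $(G,\ell,\lambda)$ to be nonzero at $z$. In the other types we require $D(y)(z)\ne0$. By Hensel's lemma, a datum of type (a) has finitely many jets. A datum of another type has finitely many jets with a given value $y(\gamma)\in R$.

Define subsets of $S_e(\Omega)$ as follows.

- $f\in\mathcal B_a(\ell)$ if some datum of type (a) has a jet with $f(\gamma)=0$.
- $f\in\mathcal B_b(\ell)$ if some datum of type (b) has a jet with $f(\gamma)=D(f)(\gamma)=0$.
- For $1\le m\le\delta e$, $f\in\mathcal B_m(\ell)$ if some datum of type (c) has jets $\gamma_1,\dots,\gamma_m$, with origins $z_i$ and with $f(\gamma_i)=0$, satisfying the following two conditions.

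**(O)** The $D(f)(z_i)$ are nonzero, the $y(z_i)$ are distinct, and the $z_i$ impose independent conditions on forms of degree $e-ks$.

**(T)** For $1\le j\le\min(m,k-1)$, the $j$-th elementary symmetric function of $y(\gamma_1),\dots,y(\gamma_m)$ is the class of a polynomial of degree $\le j$ in $t$.

Since $D(\ell)=0$, membership in each of these sets depends only on $f$ modulo $\ell^k$.

**Lemma 3.2.** *If $f$ is bad and $\ell$ is adapted to $f$, then $f$ lies in one of these sets.*

**Proof.** Take $\lambda$ and $y$ general. Take $G$ general among forms vanishing on $\Gamma$ in type (a), and on $X$ otherwise. The function $t=\ell/\lambda$ is a uniformizer of $\Gamma$ at each point of $\Gamma\cap\{\ell=0\}$. Truncating the branches of $\Gamma$ at these points gives $m$ jets on which $f$ vanishes. This settles type (a).

In type (b), the differential of $f|_X$ vanishes along $\Gamma$. Hence so does $D(f)$.

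Consider type (c). The first two assertions of (O) follow from transversality and the choice of $y$. For the third, let $Y$ be the reduced curve $X\cap\{\ell=0\}$. It is integral, of degree $\deg X$ and arithmetic genus $\le\delta^2$, and the $z_i$ are smooth points of it. Put $n=e-ks\ge2e/3$. The line bundle $\mathcal O_Y(n)(-\sum z_i)$ has degree $\ge e/6>2\delta^2$, so its $H^1$ vanishes. Moreover $S_n(\Omega)\to H^0(\mathcal O_Y(n))$ is onto, since $n\ge\deg Y$ [GLP]. This proves (O).

Finally, $(\ell:\lambda:y)$ pushes $\Gamma$ forward to a plane curve of degree $m$ that avoids $(0:0:1)$. Its affine equation is $y^m+\sum_jp_j(t)y^{m-j}$, with $\deg p_j\le j$. The values of $y$ on the $m$ branches are its $m$ distinct roots in $\Omega[[t]]$. This gives (T). ∎

### 3.3. End of the proof

**Proposition 3.3.** *Each of the sets $\mathcal B_a(\ell)$, $\mathcal B_b(\ell)$, $\mathcal B_m(\ell)$ contains a proportion at most $Q^{-3}$ of $S_e(\mathbb F_q)$.*

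**Proof.**

*Step 1: Passage to $\mathbb F_Q$.*

Put $e'=e-k(s-1)$. For $g\in S_{e'}(\mathbb F_Q)$, every nontrivial conjugate of $u^kg$ is divisible by $\ell^k$. Therefore
$$\operatorname{Tr}_{\mathbb F_Q/\mathbb F_q}(u^kg)\equiv u^kg\pmod{\ell^k}.$$
If $f_0\in S_e(\mathbb F_q)$ and $g$ are uniform and independent, then $f_0+\operatorname{Tr}(u^kg)$ is uniform. So it suffices to fix $f_0$ and bound the proportion of $g\in S_{e'}(\mathbb F_Q)$ for which $f=f_0+u^kg$ lies in the given set. Put $M=\dim S_{e'}$.

*Step 2: The sets $\mathcal B_a$ and $\mathcal B_b$.*

The triples $(w,\gamma,g)$ in question are defined by open conditions and $O(k)$ equations of degree $O(e)$. They form a set of negligible degree.

For a fixed jet, $u(\gamma)$ is a unit. The forms $g=\ell^j\lambda^{e'-j}$, for $0\le j<k$, show that the affine map $g\mapsto f(\gamma)$ is onto $R$. In type (b), adding the forms $y\ell^j\lambda^{e'-j-1}$ shows that $g\mapsto(f(\gamma),D(f)(\gamma))$ is onto $R^2$.

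The pairs $(w,\gamma)$ have dimension $\le\nu$ in type (a), and $\le\nu+k$ in type (b). In both cases the triples have dimension $\le M+\nu-k$. Projecting to $g$ gives a proportion at most $Q^{1/4+\nu-k}\le Q^{-3}$.

*Step 3: Dimension for $\mathcal B_m$.*

Where the $y(z_i)$ are distinct, the elementary symmetric functions define an étale map $R^m\to R^m$. Condition (T) therefore leaves at most $\nu+km-\tau_m$ parameters for $(w,\gamma_1,\dots,\gamma_m)$, where
$$\tau_m=\sum_{j=1}^{\min(m,k-1)}(k-1-j).$$
By (O), the forms $g=\ell^j\lambda^{k-j}h$, with $0\le j<k$ and $\deg h=e-ks$, show that $g\mapsto(f(\gamma_i))_i$ is onto $R^m$. So the tuples $(w,g,\gamma_1,\dots,\gamma_m)$ have dimension at most $M+\nu-\tau_m$.

*Step 4: Degree for $\mathcal B_m$.*

As $D(f)(z_i)\neq0$, the jet $\gamma_i$ is the unique solution of $G=0$, $\ell=t$, $\lambda=1$, $f=0$ with origin $z_i$. Solving order by order, its coefficient of $t^j$, for $j\ge1$, is a polynomial of degree $O(je)$ in $(w,g,z_i)$ divided by $D(f)(z_i)^{2j-1}$. After multiplication by $\prod_iD(f)(z_i)^{2k}$, condition (T) becomes at most $k^2$ equations of degree $O(mke)=O(e^3)$.

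Let $I$ be the resulting set of tuples $(w,g,z_1,\dots,z_m)$. Its remaining equations are
$$G(z_i)=\ell(z_i)=\lambda(z_i)-1=f(z_i)=0,$$
and its other conditions are open. So $\deg I$ is at most a negligible multiple of $\beta^m$, where
$$\beta=2(\delta+1)^{N-2}(e+1).$$

The projection of $I$ to $(w,g)$ has finite fibres, on which the symmetric group $\mathfrak S_m$ acts freely. Apply the projection inequality to each orbit of components of $I$. The closure of the image then has degree at most $\deg I/m!$.

Projecting further to $g$ and using Step 3, the proportion we seek is at most
$$Q^{1/4}\,\frac{\beta^m}{m!}\,Q^{\nu-\tau_m}.$$
If $m<k$, then $\beta^m$ is negligible and $\tau_m\ge k-2$. If $m\ge k$, then $\tau_m=(k-1)(k-2)/2$, and
$$\beta^m/m!\le\exp(\beta)\le Q^{k^2/8},$$
because $k^2s\ge ke/4$ and $c_N$ is large. In both cases the bound is at most $Q^{-3}$. ∎

**Proof of Theorem 0.4.** Count the pairs $(f,\ell)$ with $f$ bad and $\ell$ adapted to $f$. By Lemmas 3.1 and 3.2 and Proposition 3.3, the proportion of bad $f$ is at most
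$$2(\delta e+2)Q^{-3}\le Q^{-1}\le q^{-e/4k}.\qquad∎$$

## 4. Application to flat families

**Proof of Corollary 0.5.** The properties in question are constructible on $V$ [EGA, 9.7.7 and 9.8.7]. It therefore suffices to consider $v\in V(\overline{\mathbb F}_q)$. The degrees of the $\mathfrak X_v$ are bounded, so Theorem 0.4 gives the first assertion for a proportion of $H$ tending to $1$. The proportion of smooth $H$ tends to a positive limit [Po, Theorem 1.1], so both conditions can be met.

The embedded points of $\mathfrak X_v\cap H$ are the points of $\mathfrak X_v$ of depth $1$ and codimension $\ge2$ that lie on $H$. Their closures are irreducible components of loci where the codepth of $\mathfrak X_v$ is at least a given integer [Be, Lemmes 3.1 and 3.2]. These loci are the fibres of finitely many closed subsets of $\mathfrak X$ [EGA, 12.1.1]. Their components therefore have bounded degree.

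If none of these points is closed, each closure contains a curve of bounded degree. After increasing $\delta$, Theorem 0.4 (1) shows that $H$ contains none of them. So $\mathfrak X_v\cap H$ has no embedded point, and it is integral. ∎
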